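# A short proof of the zero-rate reliability theorem for list decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlekamp and Blinovsky proved that the expurgated exponent of a discrete memoryless channel is exact at rate zero, for every fixed list size. The known proofs use either a recursive splitting and concatenation of codes, or Ramsey's theorem together with a lemma of Komlós. We give a proof that uses only the second-derivative test and Chebyshev's inequality. It yields an explicit finite-length converse, and also the corrected form of Blahut's low-rate bound.

## 1. The theorem and its history

Let $W(y|x)$ be a memoryless channel with input alphabet $\mathcal X$ of size $q<\infty$ and a finite or countable output alphabet $\mathcal Y$. Fix a list size $L\ge1$ and put $K=L+1$. As in [8], we assume that the zero-error capacity with list size $L$ is zero. This means that any $K$ input letters have a common possible output. Logarithms are natural.

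A code consists of words $x_1,\dots,x_M\in\mathcal X^n$, not necessarily distinct, and a list $\mathcal L(y)$ of at most $L$ messages for each $y\in\mathcal Y^n$. Write

$$
W_m(y)=\prod_{i=1}^nW(y_i|x_m(i)),\qquad
P_{e,m}=\sum_{y:\,m\notin\mathcal L(y)}W_m(y),\qquad
P_e=\frac1M\sum_m P_{e,m}.
$$

Let $P_e(L,R,n)$ be the least value of $P_e$ among codes with $M\ge Le^{nR}$. The reliability function is

$$E_L(R)=\limsup_{n\to\infty}-\frac1n\log P_e(L,R,n).$$

For $a=(a_1,\dots,a_K)\in\mathcal X^K$ and a distribution $Q$ on $\mathcal X$, define

$$
d(a)=-\log\sum_{y\in\mathcal Y}\prod_{k=1}^KW(y|a_k)^{1/K},\qquad
F(Q)=\sum_{a\in\mathcal X^K}Q(a_1)\cdots Q(a_K)\,d(a).
$$

The function $d$ is finite by assumption and nonnegative by the AM–GM inequality. Put $E^*=\max_QF(Q)$.

**Theorem 1.** $\displaystyle\lim_{R\downarrow0}E_L(R)=E^*$.

### Previous proofs

The lower bound comes from Gallager's expurgated bound [1]. The difficult part is the converse, for which two methods are known.

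- **Splitting and concatenation.** Berlekamp [2, 3] proved the case $L=1$ by recursively decomposing and concatenating codes. Blinovsky [4] extended this method to all $L$.
- **Ramsey theory.** Blinovsky [5] and Ahlswede and Blinovsky [6] sketched a simpler argument based on a result of Komlós [7]. Bondaschi and Dalai [8] completed it for all $L$.

The proof in [8] is the simplest complete one that I know. It first bounds the error probability of $K$ fixed codewords, using conditional types and a minimax theorem. It then uses the hypergraph Ramsey theorem and a $K$-variable version of Komlós's lemma to find a subcode with nearly symmetric joint types. A Plotkin count finishes the proof. Later related work [11, 12] also extracts symmetric subcodes.

Blahut [9] proposed a shorter argument, but it has a gap for general channels [10, §VI.A]. His low-rate bound was repaired and extended in [8] by the Ramsey method.

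### What is new

Theorem 1 is known. The contribution here is its proof, which never selects a particular set of $K$ codewords. We reweight the messages once, draw $K$ of them independently, and compute the mean and variance of one log-likelihood ratio. The converse needs no Ramsey theory, symmetric subcode, recursion, method of types, minimax theorem or optimization over Chernoff parameters.

The argument gives the following explicit bound. Put

$$B=K\bigl(1+\max_a d(a)\bigr).$$

**Theorem 2.** Consider any code, and any $\beta>0$ with $M\ge K^2e^\beta$. There is a distribution $\pi$ on the messages such that

$$
-\frac1n\log P_e\;\le\;\frac1n\sum_{i=1}^nF(Q_i)
+2B\sqrt{\frac Kn+\frac{qK^2}{\beta}}+\frac{\beta+\log(4K)}{n},
\tag{1}
$$

where $Q_i$ is the law of $x_J(i)$ for $J\sim\pi$.

The first term is at most $E^*$. Taking $\beta=\min\{n^{2/3},\log(M/K^2)\}$ for $M>K^2$ makes the other two terms

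$$
O\bigl(n^{-1/3}+(\log M)^{-1/2}\bigr),
\tag{2}
$$

uniformly over codes. Hence **Theorem 2 gives $E_L(R)\le E^*$ for every $R>0$**, which is the converse in Theorem 1. The same bound on the exponent holds whenever $n$ and $M$ tend to infinity, however slowly $M$ grows.

Section 2 proves Theorem 2. For completeness, Section 3 proves the lower bound in Theorem 1, and Section 4 derives the other result of [8], the corrected Blahut bound.

### Credit for the ingredients

Tilting the output distribution, applying Chebyshev's inequality and averaging column by column all appear in Shannon, Gallager and Berlekamp [3]. Modifying a distribution to suppress correlations is the idea behind wringing [13, 14] and pinning [15, 16]. Lemma 3 below is closest to Eldan's decomposition of a measure into pieces of small average covariance [17]. We need only one such piece, and obtain it by maximizing a smooth function. None of these results is used in the proof.

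## 2. Proof of the converse

### Reweighting the messages

**Lemma 3.** For any $x_1,\dots,x_M\in\mathcal X^n$ and $\beta>0$, there is a distribution $\pi$ on $\{1,\dots,M\}$ such that:

1. $\pi(m)\le e^\beta/M$ for every $m$.
2. For $J\sim\pi$ and all functions $h_1,\dots,h_n:\mathcal X\to[-B,B]$,
$$\operatorname{Var}\Bigl(\sum_{i=1}^n h_i(x_J(i))\Bigr)\le \frac{qB^2n^2}{\beta}.$$

*Proof.* Represent $x_m$ by the unit vector $u_m\in\mathbb R^{nq}$ with entries $u_m(i,x)=n^{-1/2}\,\mathbf 1\{x_m(i)=x\}$. Then $0\le\langle u_m,u_{m'}\rangle\le1$ for all $m,m'$. The smooth function

$$
G(\theta)=\log\sum_{m=1}^M e^{\langle\theta,u_m\rangle}-\frac{\|\theta\|^2}{2\beta}
$$

tends to $-\infty$ as $\|\theta\|\to\infty$, so it has a maximizer $\theta$. Let $\pi(m)$ be proportional to $e^{\langle\theta,u_m\rangle}$. The first- and second-derivative tests at $\theta$ read

$$
\nabla G=\mathbb E\,u_J-\frac\theta\beta=0,\qquad
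\nabla^2G=\operatorname{Cov}(u_J)-\frac I\beta\preceq0 .
$$

The first gives $\langle\theta,u_m\rangle=\beta\,\mathbb E\langle u_J,u_m\rangle\in[0,\beta]$ for every $m$. This proves part 1.

The second gives $\operatorname{Var}\langle v,u_J\rangle\le\|v\|^2/\beta$ for every $v$. Take $v(i,x)=\sqrt n\,h_i(x)$. Then $\langle v,u_J\rangle=\sum_ih_i(x_J(i))$ and $\|v\|^2\le qB^2n^2$. This proves part 2. ∎

### The geometric-mean channel

For $a\in\mathcal X^K$, define the output distribution

$$
V(y|a)=e^{d(a)}\prod_{k=1}^KW(y|a_k)^{1/K}.
$$

It is symmetric in $a_1,\dots,a_K$. On its support put $\ell_k(a,y)=\log\frac{V(y|a)}{W(y|a_k)}$. By definition,

$$
\frac1K\sum_{k=1}^K\ell_k(a,y)=d(a).
\tag{3}
$$

We also have

$$
\sum_y V(y|a)\,\ell_1(a,y)^2\le B^2\qquad\text{for every }a.
\tag{4}
$$

For finite $\mathcal Y$ it is obvious that (4) holds with some constant, which is all that Theorem 1 needs. To get the stated constant for any $\mathcal Y$, let $\ell_k^-=\max(-\ell_k,0)$. Since $t^2\le e^t$ for $t\ge0$, under $V(\cdot|a)$ we have $\mathbb E(\ell_k^-)^2\le\mathbb Ee^{-\ell_k}\le1$. By (3), $|\ell_1|\le Kd(a)+\sum_k\ell_k^-$. The triangle inequality in $L^2$ now gives (4).

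### Proof of Theorem 2

Take $\pi$ from Lemma 3 and draw $J_1,\dots,J_K$ independently from it. Let

$$A_i=(x_{J_1}(i),\dots,x_{J_K}(i))$$

be the $i$th column of the chosen words. Given these messages, draw $Y_1,\dots,Y_n$ independently with $Y_i\sim V(\cdot|A_i)$. Consider the log-likelihood ratio

$$
\Lambda=\log\frac{\prod_iV(Y_i|A_i)}{W_{J_1}(Y)}=\sum_{i=1}^n\ell_1(A_i,Y_i).
$$

The law of $(J_1,\dots,J_K,Y)$ is invariant under permutations of the $K$ messages.

**Step 1: the decoder misses $J_1$ with constant probability.** By part 1 of the lemma, the probability that two of the $J_k$ coincide is at most $\binom K2e^\beta/M\le\frac12$. When they are distinct, at least one lies outside $\mathcal L(Y)$, because $K>L$. By symmetry,

$$
\mathbb P\bigl(J_1\notin\mathcal L(Y)\bigr)\ge\frac1{2K}.
\tag{5}
$$

**Step 2: the mean of $\Lambda$.** By symmetry, $\mathbb E\,\ell_k(A_i,Y_i)$ does not depend on $k$. By (3), it therefore equals $\mathbb E\,d(A_i)$. The entries of $A_i$ are independent with law $Q_i$, so

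$$
\mathbb E\Lambda=\sum_{i=1}^nF(Q_i).
\tag{6}
$$

**Step 3: the variance of $\Lambda$.** Reveal the messages one at a time, and put $\Lambda_k=\mathbb E[\Lambda\mid J_1,\dots,J_k]$. The law of total variance gives

$$
\operatorname{Var}\Lambda=\mathbb E\operatorname{Var}(\Lambda\mid J_1,\dots,J_K)
+\sum_{k=1}^K\mathbb E\operatorname{Var}(\Lambda_k\mid J_1,\dots,J_{k-1}).
$$

The first term is at most $nB^2$, by (4) and the conditional independence of the $Y_i$.

For the other terms, let $g(a)=\sum_yV(y|a)\ell_1(a,y)$. By (4), $|g|\le B$. Condition on $J_1=j_1,\dots,J_{k-1}=j_{k-1}$. Since the messages are independent, $\Lambda_k=\sum_ih_i(x_{J_k}(i))$, where

$$
h_i(x)=\mathbb E\,g\bigl(x_{j_1}(i),\dots,x_{j_{k-1}}(i),\,x,\,x_{J_{k+1}}(i),\dots,x_{J_K}(i)\bigr)\in[-B,B].
$$

Part 2 of the lemma thus bounds each of these $K$ terms, and

$$
\operatorname{Var}\Lambda\le\sigma^2:=nB^2+\frac{KqB^2n^2}{\beta}.
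\tag{7}
$$

**Step 4: return to the true channel.** Put $t=\mathbb E\Lambda+2\sigma\sqrt K$. Chebyshev's inequality gives $\mathbb P(\Lambda>t)\le1/(4K)$. When $\Lambda\le t$, we have $\prod_iV(Y_i|A_i)\le e^tW_{J_1}(Y)$. Together with (5), this gives

$$
\begin{aligned}
\frac1{4K}&\le\mathbb P\bigl(J_1\notin\mathcal L(Y),\ \Lambda\le t\bigr)\\
&\le\sum_{j_1,\dots,j_K}\pi(j_1)\cdots\pi(j_K)\sum_{y:\,j_1\notin\mathcal L(y)}e^t\,W_{j_1}(y)\\
&=e^t\sum_m\pi(m)P_{e,m}\;\le\;e^{t+\beta}P_e .
\end{aligned}
$$

So $-\log P_e\le t+\beta+\log(4K)$. Substituting (6) and (7) gives (1). ∎

**Remark.** Steps 1 and 2 also hold for uniform $\pi$. In that case, however, $\Lambda$ may fluctuate on the scale $n$, and the decoder's misses may occur only where $\Lambda$ is well above its mean. This corresponds to the asymmetry between codewords that the earlier proofs remove combinatorially. Here the Hessian inequality in Lemma 3 removes it.

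## 3. The matching lower bound

This is a standard random-coding argument. We use Hoeffding's inequality [18]: a sum of $n$ independent variables with values in $[0,B]$ falls more than $n\varepsilon$ below its mean with probability at most $e^{-cn}$, where $c=2\varepsilon^2/B^2$.

Fix $\varepsilon>0$ and $0<R<c/K$, and let $M=\lceil Le^{nR}\rceil$. Draw all letters of all codewords independently from a distribution $Q$ with $F(Q)=E^*$. For a set $S=\{m_1,\dots,m_K\}$ of $K$ distinct messages, put

$$
D_S=-\log\sum_{y\in\mathcal Y^n}\prod_{m\in S}W_m(y)^{1/K}
=\sum_{i=1}^nd\bigl(x_{m_1}(i),\dots,x_{m_K}(i)\bigr).
$$

The summands on the right are independent, lie in $[0,B]$ and have mean $E^*$. For large $n$ we have $M^Ke^{-cn}<1$. By the union bound, some code then has $D_S\ge n(E^*-\varepsilon)$ for every $S$.

Decode this code by listing $L$ messages of greatest likelihood. If $m\notin\mathcal L(y)$, then $W_m(y)$ is the smallest likelihood in $S=\mathcal L(y)\cup\{m\}$. It is therefore at most the geometric mean of the likelihoods in $S$. Summing over $y$ and over the possible sets $S$ gives

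$$
P_{e,m}\le\sum_{S\ni m}e^{-D_S}\le M^Le^{-n(E^*-\varepsilon)}.
$$

Hence $E_L(R)\ge E^*-\varepsilon-LR$. Letting $R\downarrow0$ and then $\varepsilon\downarrow0$ completes the proof of Theorem 1. ∎

## 4. The corrected Blahut bound

Let $\widehat F$ be the upper concave envelope of $F$, that is, the pointwise infimum of the affine functions that dominate $F$ on the simplex. It is bounded, concave and upper semicontinuous. Define

$$
E_{\mathrm B}(R,Q)=\inf\sum_uP_U(u)\,\widehat F(P_{X|U=u}),
$$

where the infimum is over pairs $(U,X)$ with $U$ finitely valued, $X\sim Q$ and $I(U;X)\le R$. Let $E_L(R,Q)$ be the reliability function for sequences of constant-composition codes whose compositions tend to $Q$.

**Corollary 4** ([8, §V], correcting and extending [9]). For every $R>0$,

$$
E_L(R,Q)\le E_{\mathrm B}(R,Q)
\qquad\text{and}\qquad
E_L(R)\le\sup_QE_{\mathrm B}(R,Q).
$$

*Proof.* We apply Theorem 2 to the Elias-type subcode used in [8–10].

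Take a sequence of codes of rate at least $R$. Pass to a subsequence along which $-\frac1n\log P_e$ tends to its upper limit $E$. Keep only the messages with $P_{e,m}\le2P_e$, which are at least half of them. Among these, keep those of the most frequent composition $Q^{(n)}$. There are at most $(n+1)^q$ compositions, so at least $e^{n(R-o(1))}$ messages remain.

Along a further subsequence, $Q^{(n)}$ tends to some $Q$. In the constant-composition case this is the prescribed $Q$. Both claims follow once we show $E\le E_{\mathrm B}(R,Q)$.

Fix $(U,X)$ with $X\sim Q$ and $I(U;X)<R$, discarding values of $U$ that have probability zero. By rounding, choose joint types $T_n\to P_{UX}$ with denominator $n$ and $X$-marginal $Q^{(n)}$. Let $z$ be uniform among the words whose composition is the $U$-marginal of $T_n$. By Stirling's formula, $z$ has joint type $T_n$ with any given remaining codeword with probability

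$$
\frac{\prod_u(nT_n(u))!\,\prod_x(nQ^{(n)}(x))!}{n!\,\prod_{u,x}(nT_n(u,x))!}
=e^{-n(I(U;X)+o(1))}.
$$

So some $z$ has joint type $T_n$ with at least $e^{n(R-I(U;X)-o(1))}$ remaining codewords, a number that tends to infinity. Restrict the code and its lists to these messages. The resulting subcode has average error probability at most $2P_e$.

Apply Theorem 2 to this subcode, with $\beta$ chosen as for (2). Whatever $\pi$ is, the average of $Q_i$ over $\{i:z_i=u\}$ equals $T_n(\cdot|u)$, because every word of the subcode has that composition on these coordinates. Jensen's inequality gives

$$
-\frac1n\log(2P_e)\le\frac1n\sum_i\widehat F(Q_i)+o(1)
\le\sum_uT_n(u)\,\widehat F\bigl(T_n(\cdot|u)\bigr)+o(1).
$$

By upper semicontinuity,

$$
E\le\sum_uP_U(u)\,\widehat F(P_{X|U=u}).
\tag{8}
$$

Finally, suppose $I(U;X)=R$. Replace $U$ by an erasure symbol with probability $\varepsilon$, independently of $(U,X)$. The mutual information becomes $(1-\varepsilon)R<R$, so (8) applied to the new pair gives

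$$
E\le(1-\varepsilon)\sum_uP_U(u)\,\widehat F(P_{X|U=u})+\varepsilon\widehat F(Q).
$$

Letting $\varepsilon\downarrow0$ proves (8) in this case too. ∎

The zero-rate case needs no subcode. If the compositions tend to $Q$ and $M\to\infty$, even subexponentially, then Theorem 2 and Jensen's inequality bound the exponent by $\widehat F(Q)$ directly.

## References

1. R. G. Gallager, A simple derivation of the coding theorem and some applications, *IEEE Trans. Inf. Theory* 11 (1965), 3–18.
2. E. R. Berlekamp, *Block Coding with Noiseless Feedback*, Ph.D. thesis, MIT, 1964.
3. C. E. Shannon, R. G. Gallager and E. R. Berlekamp, Lower bounds to error probability for coding on discrete memoryless channels, I and II, *Information and Control* 10 (1967), 65–103 and 522–552.
4. V. M. Blinovsky, Error probability exponent of list decoding at low rates, *Probl. Inf. Transm.* 37 (2001), 277–287.
5. V. M. Blinovsky, New approach to estimation of the decoding error probability, *Probl. Inf. Transm.* 38 (2002), 16–19.
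6. R. Ahlswede and V. Blinovsky, *Lectures on Advances in Combinatorics*, Springer, 2008.
7. J. Komlós, A strange pigeon-hole principle, *Order* 7 (1990), 107–113.
8. M. Bondaschi and M. Dalai, A revisitation of low-rate bounds on the reliability function of discrete memoryless channels for list decoding, *IEEE Trans. Inf. Theory* 68 (2022); arXiv:1912.04411.
9. R. E. Blahut, Composition bounds for channel block codes, *IEEE Trans. Inf. Theory* 23 (1977), 656–674.
10. M. Dalai, Elias bound for general distances and stable sets in edge-weighted graphs, *IEEE Trans. Inf. Theory* 61 (2015); arXiv:1406.1308.
11. M. Bondaschi, A. Guillén i Fàbregas and M. Dalai, Mismatched decoding reliability function at zero rate, arXiv:2101.10238.
12. A. Somekh-Baruch, An upper bound on the reliability function of the DMC, arXiv:2209.00968.
13. G. Dueck, The strong converse of the coding theorem for the multiple-access channel, *J. Combin. Inform. System Sci.* 6 (1981), 187–196.
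14. R. Ahlswede, An elementary proof of the strong converse theorem for the multiple-access channel, *J. Combin. Inform. System Sci.* 7 (1982), 216–230.
15. A. Montanari, Estimating random variables from random sparse observations, *European Trans. Telecommun.* 19 (2008), 385–403.
16. P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. SODA*, 2012.
17. R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, *Probab. Theory Related Fields* 176 (2020); arXiv:1811.11530.
18. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
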